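\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}

\def\Z{\mathbf{Z}}
\def\Q{\mathbf{Q}}
\def\Zp{\Z_p}
\def\Fp{\mathbf{F}_p}
\def\N{\mathbf{N}}
\def\O{\mathcal{O}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cE{\mathcal{E}}
\def\cG{\mathcal{G}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\cP{\mathcal{P}}
\def\cS{\mathcal{S}}
\def\cX{\mathcal{X}}
\def\cY{\mathcal{Y}}
\def\fa{\mathfrak{a}}
\def\ff{\mathfrak{f}}
\def\fl{\mathfrak{l}}
\def\fm{\mathfrak{m}}
\def\fn{\mathfrak{n}}
\def\fq{\mathfrak{q}}
\def\bmu{\boldsymbol{\mu}}
\def\too{\longrightarrow}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
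\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Fr}{Fr}

\title[The distribution of relative class numbers]
{Refined class number formulas and the distribution of relative class numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be an odd prime, $F$ a totally real field, and $K\not\subset F(\bmu_p)$
a CM quadratic extension of $F$. We show that the values at $s=0$ of the twists
of the $L$-function of $K/F$ by characters of order $p$, divided by their genus
factors, are distributed $p$-adically like determinants of large random
matrices. It follows that, as $L$ runs through the cyclic extensions of $F$ of
degree $p$, the \emph{prime-to-$p$} part of $h^-(KL)/h^-(K)$ is equidistributed
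in $1+p\Zp$. The results are unconditional. The proof rests on a matrix form of
the refined class number formula.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to show that refined class number formulas
determine how relative class numbers are distributed in residue classes.

The refined formulas of Gross \cite{gross} and Darmon \cite{darmon} are
congruences between a Stickelberger-type element and a regulator made of local
Artin symbols. Mazur and Rubin \cite{MR1} proved the odd part of Darmon's
formula by a rigidity argument: the ratio of the two sides cannot change when
ramified primes are added. A common generalization was formulated by Mazur and
Rubin \cite{MR2} and by Sano \cite{sano}. Burns, Kurihara and Sano \cite{BKS}
deduced it from the equivariant Tamagawa number conjecture. For minus parts of
CM extensions that conjecture is now a theorem, due to Bullach, Burns, Daoud and
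Seo \cite{BBDS} away from $2$ and to Dasgupta, Kakde and Silliman \cite{DKS} in
general. Both proofs build on the work of Dasgupta and Kakde \cite{DK}.

One can now ask what these formulas say about the class numbers themselves. Fix
an odd prime $p$ and a CM field $K$ with maximal real subfield $F$, such that
$K\not\subset F(\bmu_p)$. Our main result (Theorem \ref{main}) gives the complete
$p$-adic distribution of the normalized twisted $L$-values of $K/F$, jointly
with the corresponding $p$-class groups. It has the following consequence
(Corollary \ref{classno}).

\begin{quote}
\emph{As $L$ runs through the cyclic extensions of $F$ of degree $p$, ordered by
discriminant, the prime-to-$p$ part of $h^-(KL)/h^-(K)$ is equidistributed in
$1+p\Zp$.}
\end{quote}

For example, the prime-to-$3$ part of the relative class number of
$L(\sqrt{-1})$ lies in each of the classes $1$, $4$, $7$ modulo $9$ for one third
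of all cyclic cubic fields $L$.

The closest earlier work concerns the $p$-primary parts of class groups in such
families. Their distribution was conjectured by Gerth \cite{gerth}, studied by
Klys \cite{klys} and by Koymans and Pagano \cite{KP}, and established in great
generality by Smith \cite{smith1,smith2}. The part of Theorem \ref{main} that
involves only the $p$-class group is a statement of this kind, and we claim no
novelty for it. Such statements control the valuation of an $L$-value. They say
nothing about its unit part, which reflects the $\ell$-parts of the class group
for all $\ell\ne p$ at once. Random matrix heuristics for the zeros of $p$-adic
$L$-functions (see \cite{KSV}) likewise concern invariants that are insensitive
to units. To our knowledge the distribution of the unit part in these families
has not been determined before.

The idea of the proof is as follows. Let $G$ be the Galois group of an auxiliary
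elementary abelian $p$-extension, let $\O=\Zp[\zeta]$ with $\zeta$ of order $p$,
and let $\pi=\zeta-1$. The $L$-values of the twists of a character $\chi$ by the
characters of $G$ are specializations of the determinant of one matrix $B$ over
$\O[G]$. We do not know $B$, but we know three things about it.
\begin{itemize}
\item The reduction of $B$ modulo $\pi$ is a regulator matrix over $\Fp[G]$. Its
normalization does not depend on the split primes at which $\chi$ ramifies.
This is the rigidity seen in \cite{MR1}, and without it an unknown unit would
destroy all information about unit parts.
\item As those primes vary, the regulator matrix behaves like a random matrix.
\item If an element of $\Fp[G]$ is chosen at random, then the values of
\emph{every} lift of it to $\O[G]$, at a suitable set of characters, are
equidistributed in their residue class to high $\pi$-adic precision.
\end{itemize}
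Thus a congruence modulo $\pi$ is enough to control all of the $\pi$-adic digits.

Several ingredients come from \cite{smith1,smith2}: the use of grids of twists,
the bilinear equidistribution of symbols attached to pairs of primes, and the
principle that random data on a grid cannot be cancelled by data living on a
sparse part of it. Smith applies these to Cassels--Tate pairings. We apply them
to a presentation matrix whose determinant is known exactly, and we prove the
versions that we need.

The argument has limits. It uses primes that split in $F(\bmu_p)$ and are inert
in $K$, so it treats neither $p=2$ nor $K\subset F(\bmu_p)$. It gives no rate of
convergence, and it says nothing about any single $\ell$-part.

The plan of the paper is this. We fix notation in \S\ref{nota} and state the
main theorem in \S\ref{stat}. In \S\ref{refined} we put the refined class number
formula in matrix form. In \S\ref{random} we study random matrices over group
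rings, and in \S\ref{symbols} we prove that the entries of the regulator are
independent. In \S\ref{boxes} we cut the family of characters into product sets,
and in \S\ref{proof} we assemble the proof.

\section{Setting and notation}\label{nota}

Fix an odd prime $p$, a totally real field $F$, and a totally imaginary quadratic
extension $K/F$ with
$$
K\not\subset F(\bmu_p).
$$
Let $\psi$ be the character of $K/F$ and $\tau$ its nontrivial automorphism. Fix
embeddings of $\bar\Q$ into $\mathbf{C}$ and $\bar\Q_p$, and a primitive $p$-th
root of unity $\zeta$. Put $\O:=\Zp[\zeta]$ and $\pi:=\zeta-1$.

Let $\cX:=\Hom(G_F,\Fp)$, written additively. For $\chi\in\cX$ let $F_\chi$ be the
field cut out by $\chi$, let $\ff_\chi$ be its conductor, and let $\zeta^\chi$ be
the corresponding $\bmu_p$-valued character. The local component
$\chi_v:F_v^\times\to\Fp$ is defined using the Artin map that sends uniformizers
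to arithmetic Frobenius elements. Put
$$
\cX(X):=\{\chi\in\cX:\chi\ne0,\ \N\ff_\chi\le X\}.
$$

If $\tau$ acts on an abelian group $Y$, we write $Y^-$ for the
$(-1)$-eigenspace in $Y\otimes\Zp$. Suppose $L/F$ is a finite abelian
$p$-extension with group $G$. Then $KL$ is a CM field, it does not contain
$\bmu_p$, and $\Gal(KL/F)=\langle\tau\rangle\times G$. For a finite set $V$ of
primes of $F$ that split in $K$, define
$$
U_V(L):=(\O_{KL,V}^\times)^-,\qquad A_V(L):=\Pic(\O_{KL,V})^-,
$$
where $\O_{KL,V}$ is the ring of $V$-integers. Inverting further primes that do
not split in $K$ would change neither group.

Fix a prime $\bar v$ of $\bar\Q$ above each prime $v$ of $F$. If $v$ splits
completely in $KL$, this gives an embedding $KL\subset F_v$. A homomorphism $f$
from $F_v^\times$ to $\Z$ or $\Fp$ then defines a $G$-equivariant map
$$
f^G(u):=\sum_{g\in G}f(gu)\,g^{-1}
$$
from $((KL)^\times)^-$ to $\Zp[G]$ or $\Fp[G]$. We write $\fm$ for the augmentation
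ideal of $\Fp[G]$. For $\varphi\in\Hom(G,\Fp)$, let $\ev_\varphi:\O[G]\to\O$ be the
$\O$-algebra map sending $g$ to $\zeta^{\varphi(g)}$.

\section{Statement of the theorem}\label{stat}

\begin{defn}
For nonzero $\chi\in\cX$, let $V(\chi)$ be the set of primes that divide
$\ff_\chi$ and split in $K$. Define
$$
\cL(\chi):=\frac{L(0,\psi\zeta^{-\chi})}{\pi^{\#V(\chi)}}\in\Q(\zeta)^\times,
\qquad
\cA(\chi):=A_{V(\chi)}(F_\chi)\otimes_{\Zp[\Gal(F_\chi/F)]}\O,
$$
where $\Gal(F_\chi/F)$ acts on $\O$ through $\zeta^\chi$.
\end{defn}

Dividing by $\pi^{\#V(\chi)}$, and inverting the primes in $V(\chi)$, removes the
contribution of genus theory.

\begin{thm}\label{main}
Let $A$ be a finite $\O$-module of length $m$, and let $\Omega$ be a compact open
subset of $\pi^m\O^\times$. Then
$$
\lim_{X\to\infty}
\frac{\#\{\chi\in\cX(X):\cA(\chi)\cong A,\ \cL(\chi)\in\Omega\}}{\#\cX(X)}
=\mu(A,\Omega),
$$
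where, with $\vol$ denoting Haar measure on $\O$,
$$
\mu(A,\Omega):=\frac{\prod_{i\ge1}(1-p^{-i})}{\#\Aut_\O(A)}\cdot
\frac{\vol(\Omega)}{\vol(\pi^m\O^\times)}.
$$
\end{thm}

\begin{rem}\label{haar}
Let $D$ be a Haar-random square matrix over $\O$. As its size tends to infinity,
the probability that $\coker D\cong A$ tends to the first factor of
$\mu(A,\Omega)$, and these factors sum to $1$. This is the theorem of Friedman
and Washington \cite{FW}, whose proof applies to $\O$ as well as to $\Zp$.
Multiplying a row of $D$ by a unit preserves both the measure and the cokernel.
Hence $\mu(A,\Omega)$ is the limiting probability that $\coker D\cong A$ and
$\det D\in\Omega$.
\end{rem}

\begin{cor}\label{classno}
As $L$ runs through the cyclic extensions of $F$ of degree $p$, ordered by
discriminant, the prime-to-$p$ part of $h^-(KL)/h^-(K)$ is equidistributed in
$1+p\Zp$. This remains true if we restrict to those $L=F_\chi$ for which
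$\cA(\chi)$ has a given isomorphism type.
\end{cor}

\begin{proof}
Each $L$ equals $F_\chi$ for exactly $p-1$ characters $\chi$, and ordering by
discriminant is ordering by $\N\ff_\chi$. For all but finitely many $L$, the
fields $KL$ and $K$ have the same roots of unity. They then have the same Hasse
unit index, as one sees by taking norms, since $[KL:K]$ is odd. The analytic
class number formula gives
$$
h^-(KL)/h^-(K)=2^{-(p-1)[F:\Q]}\;p^{\#V(\chi)}\;\N_{\Q(\zeta)/\Q}\cL(\chi).
$$
Here $\N\pi=p$, the norm maps $\O^\times$ onto $1+p\Zp$, and
$2^{p-1}\in1+p\Zp$. So the corollary follows from Theorem \ref{main}, first for
each $A$ and then by summing over $A$.
\end{proof}

\section{The refined class number formula}\label{refined}

Let $L/F$ be a finite abelian $p$-extension with group $G$. Let $S$ be a finite
set of places containing the infinite places and those that ramify in $KL$, and
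let $V$ be the set of primes in $S$ that split in $K$. We write $L_S$ for
$L$-functions with the Euler factors at $S$ removed, and $D_v$ for a
decomposition group. We use three known facts about the minus $p$-part of the
complex attached to $(KL/F,S)$ in \cite[\S2]{BKS}.

\smallskip\noindent
(F1) \emph{The complex is represented by a map $d:P\to P'$ of free
$\Zp[G]$-modules of the same finite rank. For $F\subset L'\subset L$, the map
$d_{L'}$ induced on $\Gal(L/L')$-coinvariants has kernel $U_V(L')$, and its
cokernel $\cS(L')$ lies in an exact sequence}
$$
0\too A_V(L')\too\cS(L')\too\bigoplus_{v\in V}\Zp[\Gal(L'/F)/D_v]\too0.
$$
\emph{These identifications are compatible with norm and projection maps.}

\smallskip\noindent
(F2) \emph{Given a basis of $P'$, there is a basis of $P$ with the following
property. For every character $\xi$ of $G$, the isomorphism of $\xi$-components
obtained from $d$ and the Dirichlet regulator map (from the kernel to the
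cokernel) has determinant equal to the leading coefficient of
$L_S(s,\psi\xi^{-1})$ at $s=0$.}

\smallskip\noindent
(F3) \emph{Suppose $V$ splits completely in $L'$. Put $H=\Gal(L/L')$, and let
$I_H\subset\Zp[G]$ be the ideal generated by all $h-1$ with $h\in H$. Suppose
$P'$ has a basis indexed by $V$ that lifts the standard generators of
$\oplus_v\Zp[G/D_v]$. If $\tilde u\in P$ lifts $u\in U_V(L')$, then the $v$-th
coordinate of $d(\tilde u)$ is congruent modulo $I_H^2$ to}
$$
\pm\sum_{g\in G/H}\bigl([gu,L_{\bar v}/F_v]-1\bigr)g^{-1},
$$
\emph{where the bracket is the local Artin symbol and the sign is universal.}

\smallskip
Fact (F2) is the minus $p$-part of the leading term conjecture of \cite{BKS}. It
is proved in \cite{BBDS}, and also in \cite[Theorem 1 and \S5.2]{DKS}. Fact (F3)
is the Bockstein computation of \cite[\S5]{BKS}. These references use a smoothing
set $T$. If we take $T$ to consist of primes that are inert in $K$ and have norm
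$1$ modulo $p$, then it leaves the minus $p$-part of the complex unchanged and
multiplies the $L$-values by a unit of $\Zp[G]$. We may therefore omit it.

\begin{lem}\label{free}
Suppose that no prime ramified in $L$ splits in $K$. Let $V$ be a set of $r$
primes that split completely in $KL$, with $A_V(F)=0$.
\begin{enumerate}
\item $A_V(L)=0$, the module $U_V(L)$ is free of rank $r$ over $\Zp[G]$, and the
norm takes a basis of $U_V(L)$ to a basis of $U_V(F)$.
\item Let $W$ be a finite set of primes disjoint from $V$. Every homomorphism
$$
\Bigl(\prod_{w\mid V}(KL)_w^\times\times\prod_{w\mid W}\O_{KL,w}^\times\Bigr)^-
\too\Fp
$$
that kills $U_V(L)$ comes, by class field theory, from a character of $G_{KL}$
that is unramified outside $V\cup W$ and on which $\tau$ acts as $-1$.
\end{enumerate}
\end{lem}

\begin{proof}
Apply (F1). Since $\cS(F)=\Zp^r$, Nakayama's lemma shows that $\cS(L)$ is
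generated by $r$ elements. It surjects onto $\Zp[G]^r$, so it is free and
$A_V(L)=0$. After splitting off an acyclic summand we have $d=0$, and (i)
follows. Assertion (ii) is the idelic description of such characters, using
$A_V(L)=0$.
\end{proof}

For the rest of this section suppose that $G$ is elementary abelian, that
$\chi\in\cX$ and $V:=V(\chi)$ is nonempty, and that $L$ and $V$ satisfy the
hypotheses of Lemma \ref{free}. Let $\Sigma$ consist of the infinite places and
the primes outside $V$ that ramify in $KLF_\chi$. No place of $\Sigma$ splits in
$K$. Define the Stickelberger element $\theta_\Sigma\in\Q_p[G]^\times$ by
$\xi(\theta_\Sigma)=L_\Sigma(0,\psi\xi^{-1})$ for all characters $\xi$ of $G$.

\begin{defn}
The \emph{regulator matrix} of a basis $\boldsymbol\epsilon=(\epsilon_w)_{w\in V}$
of $U_V(L)$ is
$$
R_\chi(\boldsymbol\epsilon):=\bigl(\chi_v^G(\epsilon_w)\bigr)_{v,w\in V}
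\in M_r(\Fp[G]).
$$
\end{defn}

The next proposition follows the deduction of the Mazur--Rubin--Sano formula in
\cite{BKS}, except that we keep the matrix instead of taking its determinant.

\begin{prop}\label{matrix}
There is a constant $c_r\in\Zp^\times$, independent of $\chi$ and $L$, for which
the following holds. The module $U_V(L)$ has bases $\boldsymbol\epsilon$ with
\begin{equation}\label{normalized}
\det\bigl(\ord_v^G(\epsilon_w)\bigr)=c_r\theta_\Sigma.
\end{equation}
For every such basis, $R_\chi(\boldsymbol\epsilon)$ has a lift
$B\in M_r(\O[G])$ such that, for all $\varphi\in\Hom(G,\Fp)$,
$$
\pi^r\det\ev_\varphi(B)=L_\Sigma(0,\psi\zeta^{-\chi-\varphi}),\qquad
\coker\ev_\varphi(B)\cong\cA(\chi+\varphi).
$$
\end{prop}

\begin{proof}
Apply (F1)--(F3) to $LF_\chi$ and $S=\Sigma\cup V$. Write
$\cG=\Gal(LF_\chi/F)$ and $H=\Gal(LF_\chi/L)$. Since $\cS(F)=\Zp^r$, any lifts of
the standard generators of $\oplus_v\Zp[\cG/D_v]$ form a minimal generating set
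of $\cS(LF_\chi)$. So we may assume that $P$ and $P'$ have rank $r$, and that
$P'$ has a basis as in (F3). Choose a basis of $P$ as in (F2), and regard $d$ as
a matrix.

Because $D_v\subset H$ for $v\in V$, all entries of $d$ lie in $I_H$. Hence
$d_L=0$, and our basis of $P$ projects to a basis $\boldsymbol\epsilon$ of
$U_V(L)$. For a character $\xi$ of $G$, the leading coefficient of
$L_S(s,\psi\xi^{-1})$ is $\xi(\theta_\Sigma)\prod_{v\in V}\log\N v$. The Dirichlet
regulator has matrix $(\log\N v\cdot\ord_v^G(\epsilon_w))$, up to a sign and a
power of $2$ fixed by conventions. Thus (F2) gives \eqref{normalized}.

The ring homomorphism $\Zp[\cG]\to\O[G]$ given by
$\sigma\mapsto\zeta^{\chi(\sigma)}\sigma|_L$ sends $I_H$ into $\pi\O[G]$. Write the
image of $d$ as $\pi B$. Since $(\zeta^a-1)/\pi\equiv a\pmod\pi$, fact (F3) shows
that $B$ lifts $R_\chi(\pm\boldsymbol\epsilon)$. We absorb the sign into
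$\boldsymbol\epsilon$ and $c_r$. Every $v\in V$ ramifies in $F_{\chi+\varphi}$, so
the formula for $\det\ev_\varphi(B)$ is (F2) for the character
$\zeta^{\chi+\varphi}$.

Next let $\Gamma=\Gal(F_{\chi+\varphi}/F)$. We have $V(\chi+\varphi)=V$ and
$\mathrm{Tor}_1^{\Zp[\Gamma]}(\Zp,\O)=0$. Tensoring the sequence of (F1) for
$F_{\chi+\varphi}$ with $\O$ therefore gives
$$
0\too\cA(\chi+\varphi)\too\O^r/\pi\ev_\varphi(B)\O^r\too(\O/\pi)^r\too0,
$$
in which the last map is the natural one. Its kernel is isomorphic to
$\coker\ev_\varphi(B)$.

Finally, $\theta_\Sigma$ is not a zero divisor, so any two bases satisfying
\eqref{normalized} differ by an element of $\mathrm{SL}_r(\Zp[G])$. Multiplying
$B$ on the right by this element proves the assertion for every such basis.
\end{proof}

\section{Random matrices over group rings}\label{random}

In this section $G$ is an elementary abelian $p$-group with basis
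$\{g_{j,s}:1\le j\le k,\ 2\le s\le n\}$. Write $[n]=\{1,\dots,n\}$. For
$x\in[n]^k$ define $\varphi_x\in\Hom(G,\Fp)$ by $\varphi_x(g_{j,s})=1$ if $x_j=s$
and $\varphi_x(g_{j,s})=0$ otherwise. Put $\ev_x:=\ev_{\varphi_x}$.

\begin{lem}\label{lifts}
Fix $k,e\ge1$ and $\varepsilon>0$, and let $n$ be large in terms of
$p,k,e,\varepsilon$. Let $b\in\Fp^e$, and let
$f_x:(\O/\pi^{k+1})^e\to[0,1]$ be any functions, for $x\in[n]^k$. Choose
$\bar D\in\Fp[G]^e$ uniformly among the vectors congruent to $b$ modulo $\fm$.
Then with probability at least $1-\varepsilon$, every lift $D\in\O[G]^e$ of
$\bar D$ satisfies
$$
\Bigl|\frac1{n^k}\sum_{x}\Bigl(f_x(\ev_xD)-\int_{b+\pi\O^e}f_x\Bigr)\Bigr|
\le\varepsilon,
$$
where the integral is taken with the Haar probability measure.
\end{lem}

\begin{proof}
Expand each $f_x$ in additive characters $\Psi$ of $(\O/\pi^{k+1})^e$. The
characters trivial on $\pi\O^e$ account exactly for the integrals. So it is
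enough to fix one of the other characters $\Psi$, weights $|w(x)|\le1$, and
$\eta>0$, and to show that with probability tending to $1$ as $n\to\infty$,
uniformly in $w$, every lift satisfies
\begin{equation}\label{charsum}
\Bigl|\sum_xw(x)\Psi(\ev_xD)\Bigr|\le2\eta n^k.
\end{equation}
Let $j\in[k]$ be the largest integer such that $\Psi$ is nontrivial on
$\pi^j\O^e$.

The monomials $M$ in the elements $g_{i,s}-1$, with all exponents less than $p$,
form an $\O$-basis of $\O[G]$. Write $D=\sum D_MM$. The reductions $\bar D_M$ for
$M\ne1$ are independent and uniform in $\Fp^e$. Each $\ev_x(M)$ is either $0$ or
$\pi^{\deg M}$. Hence $\Psi(\ev_xD)$ depends only on the $\bar D_M$ with
$\deg M=j$ and on the residues
\begin{equation}\label{low}
D_M\bmod\pi^{j+1},\qquad\deg M<j.
\end{equation}
There are $\exp(O(n^{j-1}))$ possibilities for \eqref{low}.

Fix one of these possibilities. For $\mathbf{s}\in\{2,\dots,n\}^j$ put
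$M_{\mathbf s}=\prod_{i\le j}(g_{i,s_i}-1)$, and fix $\bar D_M$ for all other
monomials of degree $j$. The terms of \eqref{charsum} with $x_i=1$ for some
$i\le j$ contribute at most $kn^{k-1}$. The remaining terms add up to
$$
\sum_{\mathbf s}\Psi(\pi^j\bar D_{M_{\mathbf s}})\,W_{\mathbf s},
$$
with constants $|W_{\mathbf s}|\le n^{k-j}$. This is a sum of fewer than $n^j$
independent variables of mean zero. By Hoeffding's inequality, its absolute
value exceeds $\eta n^k$ with probability at most $4\exp(-\eta^2n^j/4)$. The sum
of this bound over all possibilities for \eqref{low} tends to $0$.
\end{proof}

Now fix $A$ and $\Omega$ as in Theorem \ref{main}. From here on, fix $k>m$ so
large that $\Omega$ is stable under multiplication by $1+\pi^{k-m}\O$. For
$u\in\O^\times$, the condition
\begin{equation}\label{event}
\coker D\cong A\quad\text{and}\quad u\det D\in\Omega
\end{equation}
on a square matrix $D$ over $\O$ depends only on $D$ modulo $\pi^{k+1}$, because
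it implies that $\pi^mD^{-1}$ is integral.

\begin{defn}\label{border}
Consider square matrices over $\Fp[G]$ indexed by a set $V_0\sqcup V_1$. The
\emph{border} of such a matrix consists of the entries outside the
$V_1\times V_1$ block. The border is \emph{regular} if, modulo $\fm$, the rows
indexed by $V_0$ are linearly independent and the columns of the
$V_1\times V_0$ block are linearly independent.
\end{defn}

\begin{prop}\label{model}
Let $\varepsilon>0$. Suppose that $n$ and $t:=\#V_1$ are large in terms of
$p,A,\Omega,k,\varepsilon$, and that $\#V_0\le t/2$. Let $\bar B$ be a random
matrix over $\Fp[G]$ with a fixed regular border. Assume that in the
$V_1\times V_1$ block
\begin{enumerate}
\item the off-diagonal entries are independent and uniform in $\Fp[G]$;
\item the diagonal is independent of them, and is uniform in $\Fp^t$ modulo $\fm$.
\end{enumerate}
Fix units $u_x\in\O^\times$. For a lift $B$ of $\bar B$ to $\O[G]$, let $\sigma(B)$
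be the proportion of $x\in[n]^k$ for which $\ev_xB$ satisfies \eqref{event} with
$u=u_x$. Then the maximum and the minimum of $\sigma(B)$ over all lifts of
$\bar B$ both have expectation within $\varepsilon$ of $\mu(A,\Omega)$.
\end{prop}

\begin{proof}
Let $B_0$ be $\bar B$ modulo $\fm$, so that its $V_1\times V_1$ block is uniform.
Put $c=\dim_{\Fp}A/\pi A$. Then $\sigma(B)=0$ unless $B_0$ has corank $c$.

\emph{The distribution of $B_0$.} Let $\cK$ be the common kernel of the rows in
$V_0$. It has dimension $t$. Let $\cK_0\subset\cK$ be the subspace of vectors
supported on $V_0$. The rows in $V_1$ define a map $\cK\to\Fp^t$. Its restriction
to $\cK_0$ is a fixed injection, by regularity. It is uniform among the
extensions of that injection, since $\cK/\cK_0$ embeds in $\Fp^{V_1}$. Hence the
corank of $B_0$, and its determinant up to a fixed nonzero factor, are
distributed like those of a uniform square matrix of size $t-\dim\cK_0\ge t/2$.
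Let $P_c$ be the limiting probability that such a matrix has corank $c$.

\emph{An off-diagonal block.} A vector with a nonzero coordinate in $V_1$ is
killed by $t-1$ given rows in $V_1$ with probability $p^{1-t}$. There are at most
$p^{t/2}t^{O(1)}$ vectors with between $1$ and $c+1$ nonzero coordinates in $V_1$.
So with probability $1-o(1)$ as $t\to\infty$, none of these vectors is killed by
$t-1$ of the rows in $V_1$. Assume this, and assume that $B_0$ has corank $c$. We
claim that there are disjoint sets $I,J\subset V_1$, of size $\max(c,1)$, such
that deleting the rows $I$ and the columns $J$ from $B_0$ leaves an invertible
matrix.

If $c\ge1$, extend the rows in $V_0$ to a maximal independent set of rows, and
let $I$ index the omitted rows. The columns in $V_0\cup I$ are independent, by
our assumption and regularity. Extend them to a maximal independent set of
columns, and let $J$ index the omitted columns. If $c=0$, then since
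$t>\#V_0$ there is an $i\in V_1$ for which the $i$-th column of $B_0^{-1}$ is not
supported on $V_0$. By our assumption this column has a nonzero coordinate
$j\in V_1$ with $j\ne i$. Take $I=\{i\}$ and $J=\{j\}$.

\emph{The lifts.} Choose $I$ and $J$ in terms of $B_0$ alone. Condition on $B_0$
and on all entries of $\bar B$ outside $I\times J$. After permuting rows and
columns, write a lift as
$$
B=\begin{pmatrix}B_{11}&B_{12}\\B_{21}&B_{22}\end{pmatrix},
$$
where $B_{22}$ is the $I\times J$ block. Let $D$ be the Schur complement
$B_{22}-B_{21}B_{11}^{-1}B_{12}$, with its first row multiplied by the unit
$\pm\det B_{11}$. With the right sign, $D$ has the same determinant and cokernel
as the original matrix. Its reduction $\bar D$ depends only on $\bar B$. By (i),
$\bar D$ is uniform among the matrices in a fixed class $b$ modulo $\fm$. Here
$b=0$ if $c\ge1$, and $b=\det B_0$ if $c=0$.

Apply Lemma \ref{lifts}, taking for $f_x$ the indicator function of
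\eqref{event} with $u=u_x$. If $c\ge1$, each integral in the lemma is the
probability that a Haar-random element of $\pi M_c(\O)$ satisfies \eqref{event}
with $u=1$. If $c=0$, then $b$ is uniform in $\Fp^\times$ up to $o(1)$, and the
average of each integral over $b$ is $\vol(\Omega)/\vol(\O^\times)$. In both
cases the product of this number with $P_c$ is $\mu(A,\Omega)$, as one sees by
taking a Schur complement of a large Haar-random matrix and using
Remark \ref{haar}.
\end{proof}

\section{Independence of symbols}\label{symbols}

Fix a finite set $S_*$ of primes of $F$ containing those above $p$ and those
ramified in $K$. Take it so large that an element of $F^\times$ is a $p$-th power
if all its valuations are divisible by $p$ and it is a local $p$-th power at
$S_*$. Let $\cP$ be the set of primes $\fl\notin S_*$ with
$\N\fl\equiv1\pmod p$. Let $\cP^+$ and $\cP^-$ be the subsets of primes that are
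split and inert in $K$. Both have positive density, because
$K\not\subset F(\bmu_p)$.

By class field theory and the choice of $S_*$, for each $\fl\in\cP$ we can fix a
character $\nu_\fl\in\cX$, unramified outside $S_*\cup\{\fl\}$, whose local
component at $\fl$ satisfies
$$
\zeta^{\nu_{\fl,\fl}(u)}\equiv u^{(\N\fl-1)/p}\pmod{\bar\fl}
$$
for local units $u$. For $\fl\ne\fl'$ in $\cP$, put
$(\fl,\fl'):=\nu_\fl(\Fr_{\fl'})\in\Fp$.

From now on $C$ and $n$ are large constants, $X\to\infty$, and
$$
\lambda:=\log\log X,\qquad y:=\exp(\lambda^3).
$$
Implied constants may depend on $K,F,p,k,n,C$. Let $S_0\supset S_*$ be a set of
primes of norm at most $y$, with
\begin{equation}\label{S0}
\#(S_0-S_*)\le C\log\lambda,\qquad\prod_{v\in S_0-S_*}\N v\le y^C.
\end{equation}

\begin{defn}
The \emph{type} of $\fl\in\cP-S_0$ consists of $\psi(\fl)$, the local components
of $\nu_\fl$ at $S_0$, and the Frobenius element of $\fl$ in the maximal
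elementary abelian $p$-extension of $F$ unramified outside $S_*$. There are
$\lambda^{O(1)}$ types.

A set of primes of a single type is \emph{thick of height $H$} if
$y^{1/C}\le H\le2X$, its elements have norms in $(H/2,H]$, and it has at least
$H\exp(-3\lambda^2)$ elements.
\end{defn}

Let $L/F$ be an elementary abelian $p$-extension of bounded degree, with group
$G$. Assume it is ramified only at a bounded number of primes of $\cP^-$, of norm
at most $y$. Let $V_0\subset S_0$ be a set of primes that split completely in
$KL$, with $A_{V_0}(F)=0$. Suppose $\fl\in\cP^+$ has norm greater than $y$ and
splits completely in $L$. By Lemma \ref{free}(i) we can fix
$$
\epsilon_\fl\in U_{V_0\cup\{\fl\}}(L)\quad\text{with}\quad
\ord_\fl^G(\epsilon_\fl)=1.
$$
Put $\rho_\fl:=\nu_{\fl,\fl}^G$. For two such primes $\fl\ne\fl'$, define
$[\fl,\fl']:=\rho_\fl(\epsilon_{\fl'})\in\Fp[G]$.

\begin{prop}\label{indep}
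Let $P_1,\dots,P_t$ be thick sets, with $t\ll\lambda$, and choose $\fl_i\in P_i$
independently and uniformly. Let $\cE$ be a set of pairs $\{i,j\}$ for which
$P_i\cap P_j=\emptyset$.
\begin{enumerate}
\item The symbols $(\fl_i,\fl_j)$ and $(\fl_j,\fl_i)$, for $\{i,j\}\in\cE$, take
each system of values with probability $1+o(1)$ times the uniform probability.
\item Suppose in addition that all primes in the $P_i$ have norm greater than $y$
and split completely in $KL$, and that $\rho_\fl|_{U_{V_0}(L)}$ is constant on each
$P_i$. Then (i) remains true when the symbols $[\fl_i,\fl_j]$ and
$[\fl_j,\fl_i]$ are included.
\end{enumerate}
\end{prop}

\begin{proof}
The systems of values form a group of order $\exp(O(\lambda^2))$. So it suffices
to show that each nontrivial character of this group has mean
$O(\exp(-c\lambda^3))$, for some $c>0$. Such a character involves some pair in
$\cE$, and we fix all the primes outside that pair. It then suffices to prove
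\begin{equation}\label{bilinear}
T:=\sum_{\fl\in P}\sum_{\fl'\in P'}\alpha_\fl\beta_{\fl'}\zeta^{s(\fl,\fl')}
\ll\#P\,\#P'\exp(-c\lambda^3).
\end{equation}
Here $P$ and $P'$ are two disjoint sets among the $P_i$, of heights $H\ge H'$. The
coefficients have absolute value at most $1$, and $s$ is a nonzero $\Fp$-linear
form in the symbols attached to $\fl$ and $\fl'$.

\emph{Reciprocity.} Let $N=F(\bmu_p)$ in case (i) and $N=KL(\bmu_p)$ in case (ii).
All primes of $P\cup P'$ split completely in $N$. For $a\in N^\times$, let
$\kappa_a:G_N\to\Fp$ be its Kummer character. Fix $\fl_0\in P$, let
$\fl\in P-\{\fl_0\}$, and let $\Fr'\in G_N$ be a Frobenius element at $\bar\fl'$.
We have the following identities.

(a) By definition, $(\fl,\fl')-(\fl_0,\fl')=(\nu_\fl-\nu_{\fl_0})(\Fr')$.

(b) Since $\fl$ and $\fl_0$ have the same type, there is an $a\in F^\times$ that is
a local $p$-th power at $S_*$ and has divisor $\fl-\fl_0$ modulo $p$. The product
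formula for $\nu_{\fl'}$ gives $(\fl',\fl)-(\fl',\fl_0)=-\kappa_a(\Fr')$.

(c) With $u=\epsilon_\fl/\epsilon_{\fl_0}$, we have
$[\fl',\fl]-[\fl',\fl_0]=\sum_g\kappa_{gu}(\Fr')g^{-1}$.

(d) The map $\rho_\fl-\rho_{\fl_0}$, defined on the minus part of the local units
above $\fl\fl_0$, kills $U_{V_0}(L)$. By Lemma \ref{free}(ii) it comes from a
homomorphism $\omega:G_{KL}\to\Fp[G]$ that is split at $V_0$ and unramified outside
$\fl\fl_0$. The product formula for $\epsilon_{\fl'}$ gives
$[\fl,\fl']-[\fl_0,\fl']=-2\omega(\Fr')$.

It follows that $s(\fl,\fl')=s(\fl_0,\fl')+\phi_\fl(\Fr')$, for a character
$\phi_\fl:G_N\to\Fp$ unramified outside $S_0\cup\{\fl,\fl_0\}$. We claim that
$\phi_\fl$ ramifies at some prime above $\fl$. This is clear for a nonzero linear
form in any single one of (a)--(d). The group $\Gal(K(\bmu_p)/F)$ acts on these
four kinds of characters through four different characters, namely $1$, the mod
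$p$ cyclotomic character (or its inverse), the product of that with $\psi$, and
$\psi$. In case (i) only the first two occur. The space of characters unramified
at all primes above $\fl$ is stable under this action, so the claim follows. Put
$\phi_{\fl_0}=0$. Then the $\phi_\fl$, for $\fl\in P$, are distinct.

\emph{The large sieve.} We follow the method of Heilbronn \cite{heilbronn}. The
field $N$ has bounded degree and discriminant $H^{O(1)}$. We regard
$\zeta^{\phi_\fl}$ as a Hecke character $\Phi_\fl$ of $N$, with a modulus of norm
$H^{O(1)}$ supported on $S_0\cup\{\fl,\fl_0\}$. For $\fl_1\ne\fl_2$, shifting a
contour to the critical line and using the convexity bound gives
$$
\sum_\fa\Phi_{\fl_1}(\fa)\overline{\Phi_{\fl_2}(\fa)}\,e^{-\N\fa/Y}
\ll Y^{1/2}H^{O(1)}.
$$
For $\fl_1=\fl_2$ the sum is at most $Y(\log Y)^{O(1)}$. By duality there is a
constant $C_1\ge1$ such that
$$
\sum_{\fl\in P}\Bigl|\sum_{\N\fa\le Y}z_\fa\Phi_\fl(\fa)\Bigr|^2
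\ll Y(\log Y)^{O(1)}\sum_\fa|z_\fa|^2
\qquad(Y\ge H^{C_1})
$$
for all complex numbers $z_\fa$. Let $q$ be the least integer with
$Y:=(H')^q\ge H^{C_1}$. Absorb $\zeta^{s(\fl_0,\fl')}$ into $\beta_{\fl'}$, and apply
the last inequality to the $q$-th power of
$\sum_{\fl'}\beta_{\fl'}\Phi_\fl(\bar\fl'\cap N)$. Its coefficients satisfy
$\sum|z_\fa|^2\le q!\,(\#P')^q$. H\"older's inequality gives
$$
|T|^{2q}\ll(\#P)^{2q-1}\,(H')^q(\log Y)^{O(1)}\,q!\,(\#P')^q.
$$
Now $q\ll\log X$ and $(H')^q\le H^{C_1+1}$. Therefore
$$
T\ll HH'\,(H')^{-1/(2C_1+2)}(\log X)^{O(1)}.
$$
Since $H'\ge\exp(\lambda^3/C)$ and both sets are thick, \eqref{bilinear} follows.
\end{proof}

\section{Boxes of characters}\label{boxes}

\begin{defn}\label{boxdef}
A \emph{box} is a set of characters of the form
$$
\cB=\Bigl\{\chi^0+\sum_{j=1}^ka_j\nu_{\fq_j}+\sum_{i=1}^tb_i\nu_{\fl_i}
\;:\;\fq_j\in Q_j,\ \fl_i\in P_i\Bigr\},
$$
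where $\chi^0\in\cX$ and $a_j,b_i\in\Fp^\times$ are fixed, subject to the following
conditions.
\begin{enumerate}
\item The union $S_0$ of $S_*$ and the set of ramified primes of $\chi^0$ of norm
at most $y$ satisfies \eqref{S0}. All other ramified primes of $\chi^0$ lie in
$\cP^-$.
\item The sets $Q_j\subset\cP^-$ and $P_i\subset\cP^+$ are thick and pairwise
disjoint, and $\chi^0$ is unramified at their elements. Each of them has at least
$H\exp(-2\lambda^2)$ elements, where $H$ is its height.
\item The primes in the $Q_j$ have norm at most $y$, those in the $P_i$ have norm
greater than $y$, and $\lambda\ll t\ll\lambda$.
\item The primes above $S_0\cap\cP^+$ generate $A_\emptyset(F)$.
\end{enumerate}
An element of $\cB$ is \emph{regular} if no nonzero $\Fp$-valued character of
$G_{K(\bmu_p)}$, unramified outside $S_0$, is split at all primes above
$\fl_1\cdots\fl_t$.
\end{defn}

The local components of $\chi$ at $S_0$ are constant on a box, by the definition
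of type. Hence $V(\chi)=V_0\cup\{\fl_1,\dots,\fl_t\}$ for a fixed set
$V_0\subset S_0$, and $A_{V_0}(F)=0$ by (iv).

\begin{prop}\label{cover}
Let $\varepsilon>0$. If $C$ is large enough, then for all large $X$ there are
disjoint boxes contained in $\cX(X)$ whose regular elements make up a proportion
at least $1-\varepsilon$ of $\cX(X)$.
\end{prop}

\begin{proof}
Every $\chi\in\cX$ is uniquely the sum of a character unramified outside $S_*$ and
a sum $\sum_{\fl\mid\fn}a_\fl\nu_\fl$, where $\fn$ is a squarefree product of primes
of $\cP$ and $a_\fl\in\Fp^\times$. Let $\cY(X)$ be the set of $\chi$ with
$\N\fn\le X$. The series $\prod_{\fl\in\cP}(1+(p-1)\N\fl^{-s})$ has a pole of order
$b=(p-1)/[F(\bmu_p):F]$ at $s=1$, and a Tauberian theorem gives
\begin{equation}\label{count}
\#\cY(X)\sim\text{const}\cdot X(\log X)^{b-1}.
\end{equation}
The ratio $\N\ff_\chi/\N\fn$ takes finitely many values. Hence
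$\cX(X)\subset\cY(X)$ and $\#\cY(2X)\ll\#\cX(X)$.

Put $\delta=\lambda^{-2}$. By an \emph{interval} we mean one of the sets
$(y(1+\delta)^i,y(1+\delta)^{i+1}]$ with $i\in\Z$. We claim that, for a small
constant $c_0>0$ and large $C$, all but a proportion $\varepsilon/2$ of the
$\chi\in\cX(X)$ have the following properties.
\begin{itemize}
\item[(1)] At most $C\log\lambda$ primes of norm at most $y$ divide $\fn$, and the
product of their norms is at most $y^C$. In all, $\fn$ has at most $C\lambda$ prime
factors.
\item[(2)] No two prime factors of $\fn$ of norm greater than $y^{1/C}$ have norms
in the same interval.
\item[(3)] At least $k$ inert prime factors have norm in $(2y^{1/C},y]$. At least
$c_0\lambda$ split prime factors have norm greater than $2\exp(\lambda^7)$.
\item[(4)] The split prime factors of norm at most $y$ generate $A_\emptyset(F)$.
\item[(5)] $\N\ff_\chi\le X(1+\delta)^{-C\lambda}$.
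\end{itemize}
Indeed, (5) follows from \eqref{count}. For the rest we may work with a random
element of $\cY(X)$. By \eqref{count}, a product $\mathfrak d$ of one or two primes
divides $\fn$ with probability $O(1/\N\mathfrak d)$. Markov's inequality gives (1).
The probability that (2) fails is $O(\sum\delta^2/\log^2H)=o(1)$, the sum being
over the endpoints $H$ of the relevant intervals.

If $\N\mathfrak d\le X^{2/\lambda}$, then \eqref{count} shows more precisely that
$\mathfrak d$ divides $\fn$ with probability
$(1+o(1))\prod_{\fl\mid\mathfrak d}\bigl((p-1)/\N\fl+O(\N\fl^{-2})\bigr)$. Consider a
subset of $\cP$ with norms at most $X^{1/\lambda}$ and with $\sum1/\N\fl=z$.
Chebyshev's inequality shows that at least $z$ of its elements divide $\fn$, with
probability $1-O(1/z)-o(1)$. This gives (3), where $z\gg\log C$ and
$z\gg\lambda$ respectively, with constants independent of $C$. It also gives (4),
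because the Hilbert $p$-class field of $K$ is linearly disjoint from $K(\bmu_p)$
over $K$.

Suppose $\chi$ satisfies (1)--(5). Mark the $k$ largest inert prime factors of
$\fn$ of norm at most $y$, and all its split prime factors of norm greater than
$y$. Let each marked prime vary over all primes of $\cP$ with norm in the same
interval and with the same value of $\psi$, keeping the other data of $\chi$ fixed.
This gives a product set in $\cY(2X)$. By (2), two such product sets are equal or
disjoint. Each of them determines a set $S_0$.

In each product set a proportion $1-o(1)$ of the elements are regular. To see
this, note that $K(\bmu_p)$ has $\lambda^{O(1)}$ characters of order $p$ unramified
outside $S_0$. They have conductors of norm $\exp(O(\lambda^3))$. They are not
real, so their $L$-functions have no exceptional zeros. The prime ideal theorem
for Hecke characters \cite[Chapter 5]{IK} therefore bounds their sums over primes
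of norm at most $H$ by $O(H\exp(-c\sqrt{\log H}))$, whenever
$H\ge\exp(\lambda^7)$. So in any interval beyond $\exp(\lambda^7)$, each such
character is split above at most half of the primes of $\cP^+$. By (3), the
proportion of elements that are not regular is at most
$\lambda^{O(1)}2^{-c_0\lambda}$.

Finally, subdivide each factor of each product set according to type, and discard
the parts of relative size less than $\exp(-\lambda^2)$. This loses a proportion
$\lambda^{O(1)}\exp(-\lambda^2)$. Before subdivision, a factor of height $H$ has
$\gg\delta H/\log H$ elements, by the Chebotarev theorem with its classical error
term. So the remaining pieces are boxes. On a box, $\N\ff_\chi$ varies by a factor
of at most $(1+\delta)^{C\lambda}$. Hence the boxes containing a character that
satisfies (5) lie in $\cX(X)$, and these are the required boxes.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

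Recall that $k$ was fixed in terms of $A$ and $\Omega$. Let $\varepsilon>0$. Choose
$n$ as in Proposition \ref{model} and $C$ as in Proposition \ref{cover}. Let $\cB$
be a box, and let $\beta$ be the proportion of its elements that are not regular.
By Proposition \ref{cover}, it suffices to prove that
\begin{equation}\label{goal}
\Bigl|\frac{\#\{\chi\in\cB:\cA(\chi)\cong A,\ \cL(\chi)\in\Omega\}}{\#\cB}
-\mu(A,\Omega)\Bigr|\le\varepsilon+\beta+o(1),
\end{equation}
uniformly in $\cB$.

\medskip
\emph{Step 1: Grids.}
A \emph{configuration} is a choice of primes $\fq_{j,s}\in Q_j$, for $j\in[k]$ and
$s\in[n]$, and of primes $\fl_i\in P_i$, for $i\in[t]$. It determines characters
$$
\chi_x:=\chi^0+\sum_ja_j\nu_{\fq_{j,x_j}}+\sum_ib_i\nu_{\fl_i}\in\cB,
\qquad x\in[n]^k.
$$
We write $\chi$ for $\chi_{(1,\dots,1)}$. Call the configuration \emph{admissible}
if $(\fq_{j,s},\fl_i)$ is independent of $s$, for all $i$ and $j$.

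Let $w(\chi)$ be the probability that a random configuration with given $\chi$ is
admissible, and put $w_0=p^{-tk(n-1)}$. Apply Proposition \ref{indep}(i) to the
$P_i$ together with $n$ copies of each $Q_j$, and again with $2n-1$ copies. We find
that $w$ has mean $(1+o(1))w_0$ on $\cB$, and that $w^2$ has mean $(1+o(1))w_0^2$.
So, for a uniformly chosen admissible configuration, $\chi$ is uniform in $\cB$ up
to $o(1)$ in total variation. By symmetry the same holds for each $\chi_x$. Hence
the proportion in \eqref{goal} differs by $o(1)$ from the mean, over admissible
configurations, of
\begin{equation}\label{gridavg}
n^{-k}\,\#\{x\in[n]^k:\cA(\chi_x)\cong A,\ \cL(\chi_x)\in\Omega\}.
\end{equation}

Since $w_0\ge\exp(-O(\lambda))$, we may discard any set of configurations of
probability $\lambda^{O(1)}\exp(-\lambda^2)$. In particular we may assume that the
$\fq_{j,s}$ are distinct.

\medskip
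\emph{Step 2: Cells.}
Fix the $\fq_{j,s}$. Let $L$ be the field cut out by the independent characters
$a_j(\nu_{\fq_{j,s}}-\nu_{\fq_{j,1}})$, for $s\ge2$. Let $\{g_{j,s}\}$ be the dual
basis of $G=\Gal(L/F)$. In the notation of \S\ref{random} we then have
$\chi_x=\chi+\varphi_x$. The primes in $Q_j$ all have the same type, so $L$ is split
at $S_0$ and ramified only at the $\fq_{j,s}$. The configuration is admissible
exactly when every $\fl_i$ splits completely in $L$. Thus \S\ref{refined} applies
to $L$ and $\chi$, and \S\ref{symbols} applies to $L$ and $V_0$.

Divide the primes $\fl\in P_i$ that split completely in $L$ into classes,
according to the values of
$$
\rho_\fl|_{U_{V_0}(L)},\quad
\bigl(\chi_v^G(\epsilon_\fl)\bigr)_{v\in V_0},\quad
\rho_\fl(\epsilon_\fl),\quad
\Bigl(\chi^0+\sum_ja_j\nu_{\fq_{j,1}}\Bigr)(\Fr_\fl),\quad
\bigl((\fl,\fq_{j,s})\bigr)_{j,s}.
$$
There are $\lambda^{O(1)}$ classes. By Step 1 we may discard those with fewer than
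$\exp(-\lambda^2)\#P_i$ elements, and the remaining classes are thick. A
\emph{cell} is the set of configurations with the given $\fq_{j,s}$ and with each
$\fl_i$ in a given remaining class.

The cells in which $\chi$ is never regular contain a proportion at most
$\beta+o(1)$ of the admissible configurations. It is therefore enough to show that
\eqref{gridavg} has mean within $\varepsilon+o(1)$ of $\mu(A,\Omega)$ on every other
cell. Fix such a cell.

\medskip
\emph{Step 3: The regulator on a cell.}
Put $V_1=\{\fl_1,\dots,\fl_t\}$, $V=V_0\cup V_1$, and $r=\#V$. The set $\Sigma$ of
\S\ref{refined} does not depend on the $\fl_i$, and so neither does
$\theta_\Sigma$. Any basis $(\epsilon_v)_{v\in V_0}$ of $U_{V_0}(L)$, together with the
$\epsilon_{\fl_i}$, gives a basis $\boldsymbol\epsilon$ of $U_V(L)$. The determinant
in \eqref{normalized} is then that of the $V_0\times V_0$ block. Hence we can
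choose $(\epsilon_v)_{v\in V_0}$ \emph{once for the whole cell} in such a way that
\eqref{normalized} always holds.

Let $\bar B=R_\chi(\boldsymbol\epsilon)$. The local component of $\chi$ at $\fl_i$ is
the sum of $b_i\nu_{\fl_i,\fl_i}$ and an unramified character. So, by the definition
of the classes, the border of $\bar B$ is constant on the cell, and in the
$V_1\times V_1$ block we have
$$
\bar B_{ij}=b_i[\fl_i,\fl_j]\quad(i\ne j),\qquad
\bar B_{ii}=d_i+\sum_{j\ne i}b_j(\fl_j,\fl_i),
$$
with constants $d_i\in\Fp[G]$. By Proposition \ref{indep}(ii), the distribution of
$\bar B$ is within $o(1)$, in total variation, of one satisfying hypotheses (i) and
(ii) of Proposition \ref{model}. Also $\#V_0\ll\log\lambda$, so $\#V_0\le t/2$.

We check that the border is regular, using a configuration in the cell for which
$\chi$ is regular. Modulo $\fm$, the matrix $\bar B$ is that of
$(\chi_v)_{v\in V}:U_V(F)\to\Fp^V$ in the basis given by the norms of the
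$\epsilon_w$. A relation among the columns of the $V_1\times V_0$ block would give a
nonzero class in $U_{V_0}(F)/p$ that is a local $p$-th power above every $\fl_i$.
Its Kummer character over $K(\bmu_p)$ would contradict the regularity of $\chi$. A
relation among the rows in $V_0$ would give a nonzero combination of the $\chi_v$,
for $v\in V_0$, that kills $U_V(F)$. By Lemma \ref{free}(ii) this would come from a
nonzero character of $G_K$, unramified outside $V_0$ and split above $V_1$. Its
restriction to $K(\bmu_p)$ would again contradict regularity.

\medskip
\emph{Step 4: Conclusion.}
For each configuration in the cell, Proposition \ref{matrix} provides a lift $B$ of
$\bar B$. The primes of $\Sigma$ at which $\psi\zeta^{-\chi_x}$ is unramified are the
$\fq_{j,s}$ with $s\ne x_j$, and these are inert in $K$. Therefore
$$
\cA(\chi_x)\cong\coker\ev_x(B),\qquad\cL(\chi_x)=u_x\det\ev_x(B),
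$$
where
$$
u_x:=\prod_{j}\prod_{s\ne x_j}\bigl(1+\zeta^{-\chi_x(\Fr_{\fq_{j,s}})}\bigr)^{-1}
\in\O^\times.
$$
The $u_x$ are constant on the cell, because the symbols $(\fl_i,\fq_{j,s})$ are.
Thus \eqref{gridavg} is the number $\sigma(B)$ of Proposition \ref{model}. That
proposition covers all lifts of $\bar B$ at once, so the mean of \eqref{gridavg} on
the cell is within $\varepsilon+o(1)$ of $\mu(A,\Omega)$. This proves \eqref{goal},
and with it Theorem \ref{main}. \qed

\end{document}
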